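\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Dynamic Geodesic Nearest Neighbor Searching\\ without Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Arge and Staals: a set of $n$ sites in a
simple polygon with $m$ vertices can be maintained in $O(n\log m+m)$ space,
with $O(\sqrt n\log n\log^2 m)$ time per geodesic nearest neighbor query and
$O(\sqrt n\log^3 m)$ time per insertion or deletion. The structure is
deterministic and all bounds are worst case. It stores no Voronoi diagrams, only
sorted lists of sites, which a query searches by comparing distances.
\end{abstract}

\section{Introduction}

Let $P$ be a simple polygon with $m$ vertices. For $p,q\in P$, we write
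$\pi(p,q)$ for the \emph{geodesic}, or shortest path in $P$, from $p$ to $q$,
and $d(p,q)$ for its length. We want to store a set $S$ of point \emph{sites}
in $P$ so that, given $q\in P$, we can quickly report a site $s$ minimizing
$d_s(q):=d(s,q)$. The polygon is fixed, while sites are inserted and deleted.
The current number of sites is $n$.

\paragraph{Motivation.}
Arge and Staals~\cite[Theorem~23]{AS} obtained the bounds in the abstract by
keeping Voronoi diagrams of groups of about $\sqrt n$ sites. Each update
rebuilds some diagrams, in time that must be linear in the size of a group.
Their proof develops a random-access representation of bisectors by augmenting
the shortest path structure of Guibas and Hershberger~\cite{GH}. It then uses
the linear-time algorithm of Klein and Lingas~\cite{KL} for Hamiltonian abstract
Voronoi diagrams, point location in an implicit diagram, and a separate dynamic
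structure for the Euclidean distance. We show that all four ingredients can be
dropped.

\paragraph{Related Work.}
Independently of~\cite{AS}, Oh and Ahn~\cite{OA} built implicit geodesic
Voronoi diagrams by a sweep, and stated bounds of $O(\sqrt n\log(n+m))$ per
query and $O(\sqrt n\log n\log^2m)$ per update. Brewer and Wang~\cite{BW1,BW2}
extended implicit diagrams to weighted sites. In~\cite{BW2} they report a gap in
the point location method of~\cite{OA} and give a new method. With it they
obtain the same query time and $O(\sqrt n(\log n+\log^2m))$ amortized deletion
time. These bounds depend less on $m$ than those of~\cite{AS}, but for fixed
$m$ their updates cost an extra factor $\log n$. Agarwal, Arge, and
Staals~\cite{AAS} added shallow cuttings to the machinery of~\cite{AS}. Their
query and update times are polylogarithmic, but the update time is amortized
and expected, and the space is $O(n\log^3n\log m+m)$.

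\paragraph{Our Results.}
We prove the fully dynamic theorem of~\cite{AS} with the same assumptions and
with deterministic worst-case bounds (Theorem~\ref{thm:main}). The standard
query structures for $P$ are used unmodified, and no earlier algorithm for
Voronoi diagrams or nearest neighbors is needed. We do not treat the
insertion-only and offline variants that~\cite{AS} derives as corollaries.

\paragraph{The Global Approach.}
Suppose that a diagonal $ab$ separates the sites from the queries. Sort the
sites by distance from $a$, and regard $\tau(q)=d(a,q)+d(b,q)$ as the
\emph{time} of a query $q$. The key fact is that the middle one of any three
sites can be the nearest of them only before a certain threshold time, and the
farthest only after it (Section~\ref{sec:threshold}). So we let time run, and
drop a site from the sorted list when it reaches the threshold given by its two
list neighbors. At time $\tau(q)$ the distances from $q$ first fall and then
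rise along the list, and binary search finds the minimum
(Section~\ref{sec:sweep}).

Whether this search finds a site depends only on the sites that were ever next
to it in the list. We evict the few sites that collect too many such neighbors.
A deletion then affects few sites, and we move those to a small side structure
(Section~\ref{sec:together}).

Several ideas are borrowed. The reduction to diagonals and the order on the
sites come from~\cite{AS}. We find a point equidistant from three sites by a
slower and plainer form of the nested binary searches in~\cite{AS,OA}. The
sweep follows the pattern of Fortune's~\cite{F}, and we record it as Sarnak and
Tarjan do~\cite{ST}. Setting aside sites with many conflicts, and reinserting
the sites affected by a deletion, is the idea behind Chan's
structure~\cite{C}, where the conflicts come from shallow cuttings. Grouping
and global rebuilding are classical~\cite{BS,O}. To our knowledge, the time
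function $\tau$ and the use of eviction within a sweep are new.

\section{An Overview of the Construction}
\label{sec:overview}

We make the general position assumptions of~\cite{AS}: no vertex of $P$ is
equidistant from two sites, and no three of the sites and vertices are
collinear. In particular, no site lies on an edge or a diagonal. We use the
real RAM, in which an algebraic system of constant size is solved in constant
time. In asymptotic bounds, $n$ stands for $\max(n,2)$.

\paragraph{Standard Facts.} We use the following facts about simple polygons.
\begin{enumerate}
\item[(F1)] Geodesics are unique and bend only at vertices of $P$, and every
locally shortest path is a geodesic. Each closed side of a diagonal contains the
geodesic between any two of its points. For fixed $p$, the function
$d(p,\cdot)$ is convex along every geodesic~\cite{PSR}.
\item[(F2)] Suppose that some geodesic from a site $r$ bends at a vertex $w$.
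The segment that prolongs the last edge of $\pi(r,w)$ from $w$ to the next point
of $\partial P$ is the \emph{window} of $r$ at $w$. The points $p$ for which
$\pi(r,p)$ bends at $w$ form a connected component of $P$ minus this
window~\cite{GHLST}.
\item[(F3)] The \emph{bisector} $\{p\in P:d_s(p)=d_t(p)\}$ of two sites is a
simple arc that meets $\partial P$ exactly in its two
ends~\cite[Lemma~3.22]{A}.
\item[(F4)] With $O(m)$ preprocessing time and space, each of the following
takes $O(\log m)$ time: computing $d(p,q)$; obtaining the edges of $\pi(p,q)$ as
a tree of height $O(\log m)$ that supports binary search~\cite{GH,H}; shooting a
ray to $\partial P$~\cite{HS}; and locating a point in a fixed triangulation of
$P$~\cite{K}, which also tells on which side of any of its diagonals the point
lies.
\end{enumerate}

\paragraph{Subproblems.}
Cut $P$ recursively along diagonals into triangles, so that the recursion tree
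has height $O(\log m)$~\cite{GHLST}. Every node gives two \emph{subproblems}. A
subproblem has a region for its sites, a region for its queries, a linear order
$\prec$ on its sites, a \emph{release time} $\rho(s)$ for each site, and a
\emph{time} $\tau(q)$ for each query.
\begin{itemize}
\item At a node with diagonal $ab$, the sites lie in one child polygon and the
queries in the other; there is one subproblem for each choice. We order the
sites by distance from $a$, and set $\rho(s)=0$ and $\tau(q)=d(a,q)+d(b,q)$.
\item At a leaf, both regions are the triangle. In the first subproblem we order
the sites lexicographically by their coordinates $(s_y,s_x)$, and set
$\rho(s)=s_x$ and $\tau(q)=q_x$. The second is the same with the $x$-axis
reversed.
\end{itemize}
A site $s$ is \emph{available} for $q$ if $\rho(s)\le\tau(q)$.

Every site belongs to $O(\log m)$ subproblems. Given $q$, fix a leaf containing
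it. The \emph{relevant} subproblems are the two at this leaf and, at each proper
ancestor, the one whose query region contains the leaf. There are $O(\log m)$ of
them. Every site belongs to at most two of them, and is available for $q$ in at
least one.

\paragraph{Thresholds.}
Within a subproblem, $s$ \emph{beats} $t$ at $q$ if $d_s(q)<d_t(q)$, or if
$d_s(q)=d_t(q)$ and $s\prec t$. A \emph{threshold} for three sites
$s\prec t\prec u$ is a value $\theta\in[-\infty,+\infty]$ such that, at every
query point $q$ for which all three are available,
\begin{align}
t\text{ beats both }s\text{ and }u&\quad\Longrightarrow\quad\tau(q)<\theta,
\label{eq:best}\\
\text{both }s\text{ and }u\text{ beat }t&\quad\Longrightarrow\quad
\tau(q)\ge\theta. \label{eq:worst}
\end{align}
Thus $-\infty$ is a threshold if $t$ never beats both others, and $+\infty$ is
one if $t$ never loses to both. After the next section, these two implications
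are the only geometry we need.

\section{Computing a Threshold}
\label{sec:threshold}

\subsection{Inside a Triangle}

\begin{lemma}\label{lem:leaf}
Any three sites $s\prec t\prec u$ of a leaf subproblem have a threshold, and we
can compute one in constant time.
\end{lemma}

\begin{proof}
Distances are Euclidean, and by symmetry $\tau(q)=q_x$. If $t_y=u_y$, then $u$
beats $t$ whenever both are available, so we take $\theta=-\infty$. Otherwise,
if $s_y=t_y$, we take $\theta=+\infty$ for the same reason.

Now let $s_y<t_y<u_y$. Then $t$ beats $s$ exactly above a line $y=\ell_s(x)$,
and $u$ beats $t$ exactly above a line $y=\ell_u(x)$. The affine function
$\ell_u-\ell_s$ is positive at $q_x$ if $t$ beats both others at $q$, and
negative if $t$ loses to both. It is positive at $t_x$, as we see by taking
$q=t$. So its zero to the right of $t_x$, or $+\infty$ if there is none, is a
threshold.
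\end{proof}

\subsection{Across a Diagonal}

For the rest of this section, fix a subproblem with diagonal $ab$. The diagonal
cuts the whole of $P$ into two closed polygons: $P^-$, which contains the sites,
and $P^+$, which contains the queries. We order the points of $ab$ from $a$ to
$b$. The first lemma is the familiar fact that Voronoi regions are
star-shaped~\cite{A}.

\begin{lemma}\label{lem:star}
Let $s$ and $t$ be distinct sites with $d_s(p)\le d_t(p)$. Then $d_s<d_t$ on
$\pi(s,p)\setminus\{p\}$. Hence, if $d_t(q)\le d_s(q)$ and $q\ne p$, then
$\pi(s,p)$ and $\pi(t,q)$ are disjoint.
\end{lemma}

\begin{proof}
For $y\in\pi(s,p)\setminus\{p\}$ we have
$d_s(y)+d(y,p)=d_s(p)\le d_t(p)\le d_t(y)+d(y,p)$. If $d_s(y)=d_t(y)$, then
$\pi(s,p)$ and $\pi(t,p)$ have equal length and both end with $\pi(y,p)$. One of
them bends at the point where they merge. That point is then a vertex
equidistant from $s$ and $t$, which is excluded. For the second claim, a common
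point would be equidistant from $s$ and $t$, and so equal to both $p$ and $q$.
\end{proof}

The next lemma says, roughly, that moving the apex of a geodesic triangle into
the triangle shortens its perimeter. We apply it once on each side of $ab$.

\begin{lemma}\label{lem:perimeter}
Let $a'\le x<y<z\le b'$ be points of $ab$, let $H\in\{P^-,P^+\}$, and let
$p,q\in H$. If $\pi(y,p)$ is disjoint from $\pi(x,q)\cup\pi(q,z)$, then
$p\notin\partial P$ and
\[ d(a',p)+d(b',p)<d(a',q)+d(b',q). \]
\end{lemma}

\begin{proof}
Note that $p\ne q$. Prolong the last edge of $\pi(q,p)$ until it reaches a point
$y'\in\partial H$, taking $y'=p$ if $p\in\partial H$. By (F1) the result is
$\pi(q,y')$. The segment $py'$ meets neither $\pi(q,x)$ nor $\pi(q,z)$, since
the geodesic from $q$ to a common point would contain $p$. So $y$ and $y'$ are
joined in $H$ by a path that avoids the path $\pi(x,q)\cup\pi(q,z)$ from $x$ to
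$z$. As $H$ is a topological disk, $y$ and $y'$ lie in the same component of
$\partial H\setminus\{x,z\}$, namely the open segment $xz$. In particular,
$p\notin\partial P$.

The function $\varphi=d(a',\cdot)+d(b',\cdot)$ is convex along $\pi(q,y')$, and
$\varphi(y')=|a'b'|$. Moreover $q\notin ab$, since otherwise $y$ would lie on
$\pi(x,q)\cup\pi(q,z)$. Hence $\varphi(q)>\varphi(y')$, and convexity gives
$\varphi(p)<\varphi(q)$.
\end{proof}

The first application shows that a bisector crosses $ab$ at most once, which is
also proved in~\cite[Lemma~3]{AS}. The second is the key fact.

\begin{lemma}\label{lem:order}
Let $s\prec t$ and $y,z\in ab$. If $d_s(z)\le d_t(z)$ and $d_t(y)\le d_s(y)$,
then $z\le y$.
\end{lemma}

\begin{proof}
Suppose that $y<z$. Since $d_s(a)<d_t(a)$, we have $a<y$. By
Lemma~\ref{lem:star}, $\pi(t,y)$ avoids $\pi(s,a)$ and $\pi(s,z)$. Apply
Lemma~\ref{lem:perimeter} in $P^-$ with $p=t$, $q=s$, $a'=x=a$, and $b'=z$. It
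gives $d_t(a)+d_t(z)<d_s(a)+d_s(z)$, a contradiction.
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!10] (0,-1.357)--(3,0.1)--(0,1.386)--cycle;
\draw[dashed] (0,-2.1)--(0,2.1);
\draw (-0.5,-1.6)--(3,0.1)--(-0.5,1.6);
\draw[thick] (-1.1,0)--(0.7,0.1);
\fill (0,-2.1) circle (1.5pt) node[right] {$a$};
\fill (0,2.1) circle (1.5pt) node[right] {$b$};
\fill (-0.5,-1.6) circle (1.5pt) node[left] {$s$};
\fill (-1.1,0) circle (1.5pt) node[left] {$t$};
\fill (-0.5,1.6) circle (1.5pt) node[left] {$u$};
\fill (0,-1.357) circle (1.5pt) node[below right] {$x$};
\fill (0,0.061) circle (1.5pt) node[above left] {$y$};
\fill (0,1.386) circle (1.5pt) node[above right] {$z$};
\fill (0.7,0.1) circle (1.5pt) node[right] {$p$};
\fill (3,0.1) circle (1.5pt) node[right] {$q$};
\node at (-2,1.5) {$P^-$};
\node at (2.4,1.5) {$P^+$};
\end{tikzpicture}
\caption{Site $t$ is nearest at $p$ and farthest at $q$. The geodesics to $q$,
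drawn straight here, enclose $p$.}
\label{fig:key}
\end{figure}

\begin{lemma}\label{lem:key}
Let $s\prec t\prec u$, and let $p,q\in P^+$ be distinct points with
$d_t(p)\le\min\{d_s(p),d_u(p)\}$ and $d_t(q)\ge\max\{d_s(q),d_u(q)\}$. Then
$p\notin\partial P$ and $\tau(p)<\tau(q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:star}, $\pi(t,p)$ avoids $\pi(s,q)$ and $\pi(u,q)$. Choose
points $x$, $y$, $z$ of $ab$ on $\pi(s,q)$, $\pi(t,p)$, $\pi(u,q)$,
respectively; see Fig.~\ref{fig:key}. The same lemma gives $d_s(x)\le d_t(x)$,
$d_t(y)\le\min\{d_s(y),d_u(y)\}$, and $d_u(z)\le d_t(z)$. Since $y\ne x,z$,
Lemma~\ref{lem:order} yields $x<y<z$. Now apply Lemma~\ref{lem:perimeter} in
$P^+$ with $a'=a$ and $b'=b$.
\end{proof}

It follows that at most one point $v\in P^+$ is equidistant from $s$, $t$, and
$u$ (a known fact~\cite{AFW}), since two such points could play the roles of $p$
and $q$ in either order. \emph{If $v$ exists, then $\tau(v)$ is a threshold.}
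Indeed, at $v$ itself $t$ beats $u$ and loses to $s$. At any other point, we get
\eqref{eq:best} by using $v$ as the $q$ of Lemma~\ref{lem:key}, and
\eqref{eq:worst} by using $v$ as its $p$.

\subsection{Finding the Equidistant Point}

The \emph{anchor} of a point $v$ for a site $r$ is the last vertex $w$ at which
$\pi(r,v)$ bends, or $w=r$ if there is none. We can find the anchors of a point
before we know the point.

\begin{lemma}\label{lem:anchor}
Let $\gamma\subset P$ be a simple arc with known ends. Let $g$ be a continuous
function on $\gamma$, computable in $O(\log m)$ time, with opposite signs at the
ends and exactly one zero $v$. Suppose that every window of a site $r$ meets
$\gamma$ in a connected, possibly empty, set whose ends we can find in time
$X\ge\log m$. Then we can find the anchor of $v$ for $r$ in $O(X\log m)$ time.
\end{lemma}

\begin{proof}
Let $z$ be an end of $\gamma$, and let $\gamma_z$ be the subarc from $z$ to $v$.
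Call a bend $w$ of $\pi(r,z)$ \emph{good} if its window avoids $\gamma_z$. We can
test this in $O(X)$ time, from the signs of $g$ at the ends of the window's
intersection with $\gamma$. If $w$ is good, then by (F2) the geodesics from $r$
to all points of $\gamma_z$ bend at $w$. They then also bend at every earlier
bend of $\pi(r,z)$, so those bends are good too. Hence a binary search on
$\pi(r,z)$ finds the last good bend. We do this for both ends $z$.

Every good bend is a bend of $\pi(r,v)$. Conversely, the window at a bend $w$ of
$\pi(r,v)$ misses $v$, so it avoids $\gamma_z$ for at least one end $z$. By
(F2), $w$ is a good bend of $\pi(r,z)$. The anchor is therefore the good bend
farthest from $r$, or $r$ if there is none.
\end{proof}

Given the anchor $w$ of $v$ for $r$, put $h_r(p)=d_r(w)+|wp|$. Then
$h_r(v)=d_r(v)$, and the gradient of $h_r$ at $v$ is the unit vector along the
last edge of $\pi(r,v)$. By Lemma~\ref{lem:star}, sites that are equidistant
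from $v$ give distinct gradients.

\begin{lemma}\label{lem:segment}
Let $r,r'\in P^-$ be sites, and let $e$ be $ab$, an edge of $P$, or a window of
$r$. If $d_r-d_{r'}$ has opposite signs at the ends of $e$ and exactly one zero
$v$ on $e$, then we can find $v$ in $O(\log^2m)$ time.
\end{lemma}

\begin{proof}
A window is computed by one ray shot. So Lemma~\ref{lem:anchor}, with $\gamma=e$
and $X=O(\log m)$, gives $h_r$ and $h_{r'}$. Their gradients at $v$ are not
mirror images in the line through $e$, because either both geodesics reach $v$
from the same side of $e$, or one of them runs along $e$. So the gradients have
different components along $e$, and $v$ is an isolated solution of $h_r=h_{r'}$
on $e$. We compute the $O(1)$ isolated solutions and identify $v$ by distance
queries.
\end{proof}

\begin{lemma}\label{lem:threshold}
Any three sites $s\prec t\prec u$ of any subproblem have a threshold, and we can
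compute one in $O(\log^3m)$ time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:leaf} we need only consider a diagonal $ab$. If
$d_s(b)<d_t(b)$, then $d_s<d_t$ on $ab$ by Lemma~\ref{lem:order}, and so on
$P^+$ by Lemma~\ref{lem:star}. We return $-\infty$. Similarly, if
$d_t(b)<d_u(b)$ we return $+\infty$.

Otherwise, for each $r\in\{s,u\}$, the function $d_r-d_t$ has opposite signs at
$a$ and $b$. By Lemma~\ref{lem:order} it has exactly one zero $y_r$ on $ab$. It
also has a zero on each of the two chains of $\partial P$ between $a$ and $b$,
and by (F3) exactly one. Let $z_r$ be the one in $P^+$. The part of the bisector
of $r$ and $t$ in $P^+$ is then an arc $\beta_r$ from $y_r$ to $z_r$. A binary
search on the vertices of the chain finds the edge containing $z_r$, and
Lemma~\ref{lem:segment} gives $y_r$ and $z_r$. This takes $O(\log^2m)$ time.

If $t$ beats both others at some $q\in P^+$, then by Lemmas~\ref{lem:star}
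and~\ref{lem:order} every point $y\in\pi(t,q)\cap ab$ satisfies $y_s<y\le y_u$.
So if $y_u\le y_s$ we return $-\infty$. Next, suppose that
$d_t\le\min\{d_s,d_u\}$ at $z_s$ or at $z_u$. This point lies on $\partial P$,
so by Lemma~\ref{lem:key} $t$ never loses to both others, and we return
$+\infty$.

In the remaining case, $d_u-d_t$ is positive at $y_s$ and negative at $z_s$,
while $d_s-d_t$ is positive at $y_u$ and negative at $z_u$. So the equidistant
point $v\in P^+$ exists. It is the only zero of the first function on $\beta_s$,
and of the second on $\beta_u$. We apply Lemma~\ref{lem:anchor} to $\beta_s$ for
the sites $s$ and $t$, and to $\beta_u$ for the site $u$.

To do so, we must intersect a window of a site $r$ with the bisector of $r$ and
another site $r'$. The window is part of a geodesic from $r$. By
Lemma~\ref{lem:star}, $d_r-d_{r'}$ has at most one zero on it, and is negative
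before that zero and positive after it. We inspect the ends of the window, use
Lemma~\ref{lem:segment} if their signs are opposite, and keep the zero if it
lies in $P^+$. Thus $X=O(\log^2m)$, and we obtain $h_s$, $h_t$, and $h_u$ in
$O(\log^3m)$ time.

The three gradients at $v$ are distinct points of the unit circle, so they are
affinely independent. Hence $v$ is an isolated solution of $h_s=h_t=h_u$. We
identify it among the $O(1)$ isolated solutions by point location and distance
queries, and return $\tau(v)$.
\end{proof}

\section{Sweeping the Sites}
\label{sec:sweep}

Take $k$ sites of one subproblem and a \emph{cap}
$c\in\{1,2,\dots\}\cup\{\infty\}$. The sweep maintains a list $L$ of sites,
sorted by $\prec$ and initially empty. A priority queue holds every site $s$
that has not yet entered $L$, with key $\rho(s)$, and every triple of
consecutive sites in $L$, with its threshold as key. The sweep also creates
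permanent \emph{links} between sites, and we call linked sites \emph{neighbors}.
It repeats the following round until the queue is empty.
\begin{enumerate}
\item Extract an item of minimum key. If it is a site, insert it into $L$. If it
is a triple, remove its middle site from $L$; that site \emph{expires}.
\item While two consecutive sites of $L$ are not linked, do the following. If
one of them already has $c$ neighbors, remove it from $L$; that site is
\emph{evicted}. Otherwise, link the two.
\item Bring the triples in the queue up to date.
\end{enumerate}

\begin{lemma}\label{lem:sweep}
Every site has at most $c$ neighbors, and at most $6k/c$ sites are evicted. The
sweep takes $O(k\log(km))$ time plus $O(k)$ threshold computations, and needs
none of the latter if $c=1$ or $k=1$. It yields a structure of size $O(k)$ that,
given a query point $q$, returns at most one site in $O(\log(2k)\log m)$ time.
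If a site $t$ is available for $q$, is not evicted, and beats all its available
neighbors at $q$, then the structure returns $t$.
\end{lemma}

\begin{proof}
Step~2 enforces the cap. Consider the number of unlinked consecutive pairs in
$L$. An insertion raises it by at most two, an expiry by at most one, and an
eviction not at all. Every new link lowers it by one. So there are at most $3k$
links, and since an evicted site has $c$ of them, at most $6k/c$ sites are
evicted.

Each site enters $L$ once and leaves at most once, and each such change affects
$O(1)$ triples. If $c=1$, then $|L|\le2$ after Step~2, so no triple is ever
queued. We store the sites of $L$, each with its successor, in a persistent
balanced search tree. For $O(k)$ changes this takes $O(k\log(2k))$ time and
$O(k)$ space, and any past version can be searched in $O(\log(2k))$
steps~\cite{ST}.

Given $q$, let $L_q$ be the list just before the first round that extracts a key
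larger than $\tau(q)$, or the final list if there is no such round. We find this
version by binary search on the prefix maxima of the extracted keys. The sites
inserted up to that moment are exactly those available for $q$, and every
consecutive triple of $L_q$ has a threshold larger than $\tau(q)$. By
\eqref{eq:worst}, no site of $L_q$ loses at $q$ to both its predecessor and its
successor. Hence the sites that beat their successor, together with the last
site, form a suffix of $L_q$. If $L_q$ is not empty, we find the first site of
this suffix by binary search and return it. Each step costs two distance
queries.

Now let $t$ be as in the statement. If $t$ had expired before that moment, it
would have done so between two available neighbors, with a threshold of at most
$\tau(q)$. This contradicts \eqref{eq:best}, so $t\in L_q$. The sites next to
$t$ in $L_q$ are available neighbors, so $t$ beats them. Therefore $t$ is the
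first site of the suffix.
\end{proof}

\section{Combining the Pieces}
\label{sec:together}

We first describe a structure with a limited lifetime. Let $N\ge2$ and put
\[ c=\Bigl\lceil\bigl(\sqrt N/\log_2 m\bigr)^{1/3}\Bigr\rceil . \]
The structure starts with at most $N$ sites and receives $O(N/c^2)$ updates. We
store only subproblems that have received a site, in a partial copy of the
recursion tree.

Each subproblem has a \emph{main structure}, which is the sweep of its initial
sites with cap $c$ and never changes. It also has a \emph{pool}. A current site
is in the pool if it was evicted from the main structure, if it was inserted
later, or if one of its neighbors in the main structure has been deleted. (A
point that is deleted and inserted again counts as a new site.) The first $c^2$
sites to enter the pool form a \emph{group}, as do the next $c^2$, and so on. A
deleted site leaves its group and is not replaced. For every group we keep a
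sweep of its current sites with cap $\infty$. Since every site belongs to
$O(\log m)$ subproblems, the total size is $O(N\log m)$.

\paragraph{Answering a Query.}
In every subproblem relevant to $q$, we search the main structure and all
groups. We discard answers that have been deleted, and report the closest
remaining one.

To see that this is correct, take a relevant subproblem in which a nearest site
of $q$ is available. Let $t$ be the site that beats all other current available
sites there, so $t$ is also a nearest site. If $t$ is in the pool, its group
returns it by Lemma~\ref{lem:sweep}. Otherwise $t$ is an initial site that was
not evicted and whose neighbors are all current. Then the main structure returns
it, by the same lemma.

A subproblem with $N_i$ initial sites and $R_i$ updates has put at most
$6N_i/c+cR_i$ sites into its pool. Every site belongs to at most two relevant
subproblems, so over these we have $\sum N_i\le2N$ and $\sum R_i=O(N/c^2)$. The
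number of searches is therefore at most
\[
\sum_i\Bigl(2+\frac{6N_i/c+cR_i}{c^2}\Bigr)
=O\Bigl(\log m+\frac N{c^3}\Bigr)=O(\sqrt N\log m),
\]
and the query takes $O(\sqrt N\log N\log^2m)$ time.

\paragraph{Performing an Update.}
In each of the $O(\log m)$ subproblems containing the site, an insertion adds
the site to the pool. A deletion marks the site as deleted, removes it from its
group if it has one, and adds to the pool those of its current neighbors in the
main structure that are not yet there. At most $c$ sites enter the pool, so at
most three groups change, and we sweep these again. By
Lemmas~\ref{lem:threshold} and~\ref{lem:sweep}, an update takes $O(U)$ time,
where
\[
U=\begin{cases}
\log m\,(\log N+\log m)&\text{if }c=1,\\
c^2\log m\,(\log N+\log^3m)&\text{if }c\ge2.
\end{cases}
\]
The same lemmas show that building the whole structure takes $O(UN/c^2)$ time.
If $c\ge2$, then $\sqrt N>\log_2m$, so $c^2$ is both $O(N^{1/3})$ and
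$O(\sqrt N/\log m)$. The first bound handles the term $c^2\log m\log N$, and the
second handles $c^2\log^4m$. In all cases, $U=O(\sqrt N\log^3m)$.

\begin{theorem}\label{thm:main}
Let $P$ be a simple polygon with $m$ vertices. A set of $n$ point sites in $P$
can be maintained deterministically in $O(n\log m+m)$ space, so that a geodesic
nearest neighbor query takes $O(\sqrt n\log n\log^2m)$ time and an insertion or
deletion takes $O(\sqrt n\log^3m)$ time. All bounds are worst case.
\end{theorem}

\begin{proof}
We preprocess $P$ once, in $O(m)$ space, and remove the limit on the lifetime by
global rebuilding~\cite{O}. Start with an empty structure, and divide the
updates into phases. A phase that begins with $n$ sites sets $N=n+2$ and lasts
$2\lceil N/(8c^2)\rceil=\Theta(N/c^2)$ updates. Over two consecutive phases,
$n+2$ and $c$ change by at most a constant factor.

During a phase, the structure completed in the previous phase serves all
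operations. In the first half of the phase we also build a new structure for the
sites present at its start, doing $O(U)$ work per update. We read these sites
from a separate copy of $S$, which stays frozen meanwhile. In the second half we
replay the updates of the phase, two at a time, on the new structure and on that
copy. At the end of the phase the new structure is current and takes over. The
old one is dismantled gradually during the next phase.

Each structure receives the updates of two phases, which number $O(N/c^2)$, as
required. Only $O(1)$ structures exist at any time, each with $N=\Theta(n+2)$,
and every update does $O(U)$ work. The bounds follow.
\end{proof}

\end{document}
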